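\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\ab}{\textup{ab}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
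\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Semigroup C*-algebras as complete invariants of number fields]{C*-algebras from congruence monoids\\ as complete invariants of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ with ring of integers $R$, write $(1+mR)_+$ for the monoid of totally positive integers of $K$ that are congruent to $1$ modulo $m$. We exhibit an integer $m_*$, independent of $K$ and of its degree, such that for every multiple $m$ of $m_*$ the left regular C*-algebra of $R\rtimes(1+mR)_+$ determines both $K$ and $m$. No Cartan subalgebra or time evolution is assumed to be preserved. More generally, the C*-algebra of every congruence monoid inside $(1+m_*R)_+$ determines the number field together with the associated class field, which answers the reconstruction question of Bruce and Li for these monoids. For all but finitely many CM fields of each degree, the same holds for every congruence monoid, including the one that gives the full $ax+b$-semigroup. The proof reads off Hecke $L$-functions from $K$-theory and then establishes a result in number theory: every number field is determined by its ray class group modulo $m_*\infty$ together with the $L$-functions of the characters of this finite group.
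\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical context}
Cuntz, Deninger, and Laca \cite{CDL} associated with a number field $K$ the left regular C*-algebra $C_\lambda^*(R\rtimes R^\times)$ of the $ax+b$-semigroup over its ring of integers $R$. Much of the later work on this algebra asks whether $K$ can be recovered from it. Li \cite{Li14} recovered the Dedekind zeta function, given the number of roots of unity in $K$. This suffices for Galois extensions of $\QQ$. It does not suffice in general, because \emph{arithmetically equivalent} fields, that is, fields with the same zeta function, need not be isomorphic \cite{Per}. If the canonical Cartan subalgebra is included in the data, then one obtains the class group \cite{Li16} and even the field \cite[Corollary~F]{BL2}. For two other constructions, the C*-algebra alone is known to determine the field. These are the Bost--Connes algebra, by Kubota and Takeishi \cite{KT}, and the crossed product for the multiplicative action on the finite adeles, by Bruce and Takeishi \cite{BT}.

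In \cite{Bru}, Bruce replaced $R^\times$ by the congruence monoid $R_{\m,\Gamma}$ attached to a modulus $\m$ and a group $\Gamma$ of residues. He computed the primitive ideals of $C_\lambda^*(R\rtimes R_{\m,\Gamma})$ and showed that the construction is functorial. The pair $(\m,\Gamma)$ also defines a finite abelian extension $H$ of $K$, and Bruce and Li \cite{BL1} asked how much of $K$ and $H$ is remembered by the C*-algebra. They recovered $K$ up to arithmetic equivalence and $H$ up to Kronecker equivalence, and they recovered the fields themselves under the assumption that these are Galois over $\QQ$, see \cite[Theorem~5.5]{BL1}.

A parallel problem in number theory is to find $L$-functions that separate arithmetically equivalent fields. Cornelissen, de Smit, Li, Marcolli, and Smit \cite{CdSLMS} proved that $K$ is determined by the group of all its finite order Hecke characters with their $L$-functions, and even by the $L$-function of one well-chosen character. Smit \cite{Smit} proved that the characters of any one prime order suffice. These results allow arbitrary conductors, and the well-chosen character is constructed from $K$ using the Grunwald--Wang theorem. For a semigroup defined by the same congruence over every field, we will need a bound on the conductor that does not depend on the field.

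\subsection{Overview of the results}
Let $p_1,\dots,p_{4500}$ be the first $4500$ primes congruent to $1$ modulo $400!$, and put
\[
m_*:=2^{2400}\,p_1\cdots p_{4500}.
\]
For $m\geq1$, let $m\infty$ be the modulus with finite part $mR$ that is divisible by all real places. Then $R_{m\infty,1}=(1+mR)_+$ is the monoid of non-zero totally positive elements of $1+mR$.

\begin{theorem}\label{thm:complete}
Let $K$ and $K'$ be number fields with rings of integers $R$ and $R'$, and let $m,m'\geq 1$ with $m_*\mid m$. Then
\[
C_\lambda^*\big(R\rtimes(1+mR)_+\big)\cong C_\lambda^*\big(R'\rtimes(1+m'R')_+\big)
\]
if and only if $K\cong K'$ and $m=m'$.
\end{theorem}

The recovery of $K$ is a case of a more general theorem. Let $n=[K:\QQ]$, let $d_K$ be the absolute value of the discriminant, and let $K(\f)$ be the ray class field of a modulus $\f$. We call a finite abelian extension $H/K$ \emph{ample} if at least one of the following holds.
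\begin{enumerate}
\item[(A1)] $H$ contains $K(m_*\infty)$.
\item[(A2)] $H$ contains $K(\p_1\cdots\p_{18n})$, where the $\p_i$ lie over distinct odd rational primes that split completely in $K$.
\item[(A3)] $H$ contains the Hilbert class field, and $K$ is a CM field with $d_K>d(n)$.
\end{enumerate}
Here $d(n)$ is a constant depending only on $n$, which is chosen in Section~\ref{sec:rigidity}. The minimal non-zero primitive ideals of $C_\lambda^*(R\rtimes R_{\m,\Gamma})$ are indexed by the primes $\p$ not dividing $\m$, and we denote them by $I_\p$.

\begin{theorem}\label{thm:rigidity}
Let $R_{\m,\Gamma}$ and $R'_{\m',\Gamma'}$ be congruence monoids in number fields $K$ and $K'$, with class fields $H$ and $H'$. Assume that $H/K$ is ample. Then for every isomorphism
\[
\alpha:C_\lambda^*(R\rtimes R_{\m,\Gamma})\to C_\lambda^*(R'\rtimes R'_{\m',\Gamma'})
\]
there is a field isomorphism $\sigma:K\to K'$ such that
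\begin{enumerate}
\item $\sigma$ extends to an isomorphism $H\to H'$;
\item for all $\p$ in a set of Dirichlet density one, $\alpha(I_\p)=I_{\p'}$, where $\p'$ and $\sigma(\p)$ have the same norm and the same Frobenius element in $\Gal(H'/K')$.
\end{enumerate}
Under \textup{(A1)} or \textup{(A2)}, there is only one such $\sigma$.
\end{theorem}

Nothing is assumed about $(K',\m',\Gamma')$. Condition (A1) holds for every congruence monoid contained in $(1+m_*R)_+$. For fixed $K$ and trivial $\Gamma$, condition (A2) holds for a set of moduli of density one, ordered by norm, since the reciprocals of the completely split primes have divergent sum. Condition (A3) places no restriction on the monoid, so it applies to the algebras of \cite{CDL}.

\begin{corollary}\label{cor:CM}
For each $n$, all but finitely many CM fields $K$ of degree $n$ are determined among all number fields by $C_\lambda^*(R\rtimes R^\times)$.
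\end{corollary}

The zeta function does not have this property. Indeed, a totally real $S_6$-extension of $\QQ$ contains two non-isomorphic arithmetically equivalent fields. Adjoining $\sqrt{-d}$ to both gives infinitely many such pairs of CM fields of one degree.

The number-theoretic part of the proof can be stated on its own. For finite abelian extensions $H/K$ and $H'/K'$, an \emph{$L$-isomorphism} is a group isomorphism $\psi:\Gal(H/K)\to\Gal(H'/K')$ such that $L_K(s,\chi)=L_{K'}(s,\chi\circ\psi^{-1})$ for every character $\chi$ of $\Gal(H/K)$. An isomorphism $\sigma:K\to K'$ \emph{induces} $\psi$ if it extends to an isomorphism $\tilde\sigma:H\to H'$ with $\psi(c)=\tilde\sigma c\tilde\sigma^{-1}$ for all $c$.

\begin{theorem}\label{thm:arith}
If $H/K$ is ample, then every $L$-isomorphism $\Gal(H/K)\to\Gal(H'/K')$ is induced by an isomorphism $K\to K'$. Under \textup{(A1)} or \textup{(A2)}, this field isomorphism is unique.
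\end{theorem}

To pass from C*-algebras to $L$-isomorphisms, we develop an idea from \cite{Li14,BL1}, where the order of the unit class is computed in the quotient by a single ideal $I_\p$. We divide the $K_0$-group by the images of several groups $K_0(I_\p)$ at once. The order of the unit class then detects relations between the ideal classes of different primes.

As in \cite{CdSLMS}, we treat an equality of $L$-functions as an isomorphism of induced representations. The main difficulty is uniformity in the degree. The units of $K$ can fill almost all of $(R/m_*R)^*$, and the Galois closure of $K$ can contain a large part of the ray class field. We show that an $L$-isomorphism not induced by a field isomorphism forces many characters to come from a proper subfield, up to an index that is at most exponential in $n$. If $K$ has many complex places, this is contradicted by counting characters ramified at $2$. If it has few, we use the signs of characters at the real places, together with the reciprocity argument behind the Armitage--Fr\"ohlich theorem \cite{AF}. The odd factors of $m_*$ take care of small degrees and of uniqueness.

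\subsection{Outlook}
The value of $m_*$ is only what the estimates give, and we do not determine the least level at which Theorem~\ref{thm:complete} holds. The constant $d(n)$ comes from the Brauer--Siegel theorem and is ineffective. For general $\Gamma$, we recover the class field, and we do not claim to recover the monoid itself. The information lost in passing from a monoid to its class field is described in \cite[Section~2.4]{BL1}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. The $K$-theoretic invariant is computed in Section~\ref{sec:K}, and in Section~\ref{sec:L} it is used to obtain an $L$-isomorphism from any isomorphism of C*-algebras, see Theorem~\ref{thm:Liso}. Section~\ref{sec:criterion} gives a criterion for an $L$-isomorphism to be induced by a field isomorphism, and Section~\ref{sec:estimates} contains the estimates needed to verify it. Theorems~\ref{thm:arith} and~\ref{thm:rigidity} are proved in Section~\ref{sec:rigidity}, and Theorem~\ref{thm:complete} in Section~\ref{sec:level}.

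\section{Preliminaries}\label{sec:prelim}

\subsection{Congruence monoids and class fields}\label{ss:cft}
Throughout, $K$ has degree $n$, with $r_1$ real and $r_2$ complex places. For a modulus $\m=\m_\infty\m_0$, put $(R/\m)^*=\prod_{v\mid\m_\infty}\{\pm1\}\times(R/\m_0)^*$. Given a subgroup $\Gamma$ of this group, $M=R_{\m,\Gamma}$ consists of the non-zero $a\in R$ coprime to $\m_0$ whose residue $[a]_\m$ lies in $\Gamma$. Let $K_{\m,\Gamma}=M^{-1}M$ and $M^*=M\cap R^*$, and let $w$ be the number of roots of unity in $M^*$.

Let $\cP$ be the set of non-zero primes of $R$ not dividing $\m_0$, and let $\cI_\m$ be the group of fractional ideals that they generate. The finite group
\[
C:=\cI_\m/\{aR:a\in K_{\m,\Gamma}\}
\]
is identified by the Artin map with $\Gal(H/K)$ for an abelian extension $H$, the \emph{class field} of $M$. We write $[\a]\in C$ for the class of $\a$ and $N(\a)$ for its norm. The field $H$ contains the Hilbert class field, and it contains $K(\f)$ whenever $M\subseteq R_{\f,1}$.

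By a \emph{unit idele} we mean an element of $(K\otimes\mathbb{R})^*\times\prod_\p R_\p^*$. It has a residue in $(R/\f)^*$ for each modulus $\f$. We use two standard facts from class field theory, see \cite[Chapter~VI]{Neu}.
\begin{enumerate}
\item[(C1)] The Artin symbol of a unit idele is trivial on $K(\f)$ if and only if its residue lies in the image $[R^*]_\f$ of $R^*$.
\item[(C2)] If $F\subseteq K$ is a subfield and $z$ is an idele of $K$ with $N_{K/F}(z)=1$, then the Artin symbol of $z$ is trivial on $KF^{\ab}$.
\end{enumerate}

Let $\cG=\Gal(\overline{\QQ}/\QQ)$, where $\overline{\QQ}\subseteq\mathbb{C}$. A character $\chi$ of $\Gal(H/K)$ induces an $n$-dimensional representation $\pi_\chi$ of $\cG$ with Artin $L$-function $L_K(s,\chi)$. If $p$ is unramified in $H$, then
\begin{equation}\label{eq:trace}
\Tr\pi_\chi(\textup{Frob}_p)=\sum_{N(\p)=p}\chi(\textup{Frob}_\p).
\end{equation}
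By Chebotarev's theorem, $\psi$ is an $L$-isomorphism if and only if $\pi_\chi\cong\pi_{\chi\circ\psi^{-1}}$ for all $\chi$. Densities of sets of primes are always Dirichlet densities.

\subsection{The semigroup C*-algebra}\label{ss:algebra}
The algebra $A=C_\lambda^*(R\rtimes M)$ is generated by the left translation isometries on $\ell^2(R\rtimes M)$. We recall its description from \cite[Section~5]{Bru}. Let $Q=M^{-1}R$ and $G=Q\rtimes K_{\m,\Gamma}$. This solvable group acts on a totally disconnected locally compact space $\Omega$. A point $\omega\in\Omega$ is a class $[\mathbf{b},\bar{\mathbf{a}}]$, where $\mathbf{a}$ and $\mathbf{b}$ are adeles over $\cP$, the adele $\mathbf{a}$ is taken modulo local units, and $\mathbf{b}$ is taken modulo integral multiples of $\mathbf{a}$. Put $v_\p(\omega):=v_\p(\mathbf{a})\in\ZZ\cup\{\infty\}$. For $x\in Q$ and $\a\in\cI_\m$, the set
\[
V(x+\a):=\{[\mathbf{b},\bar{\mathbf{a}}]: v_\p(\mathbf{a})\geq v_\p(\a)\text{ and }v_\p(\mathbf{b}-x)\geq v_\p(\a)\text{ for all }\p\in\cP\}
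\]
is compact and open. The assignment $x+\a\mapsto V(x+\a)$ is $G$-equivariant and preserves intersections, with $V(\emptyset)=\emptyset$. The functions $e_{x+\a}:=1_{V(x+\a)}$ span a dense subspace of $C_0(\Omega)$. The point $\omega_{x+\a}:=[x,\a]$ satisfies
\begin{equation}\label{eq:points}
\omega_{x+\a}\in V(y+\b)\iff x+\a\subseteq y+\b.
\end{equation}
The algebra $A$ is the full corner of $\tilde A:=C_0(\Omega)\rtimes G$ cut out by $e_R$. We identify $K_0(A)$ with $K_0(\tilde A)$, so that $[1]=[e_R]$.

By \cite[Theorem~7.1 and Lemma~7.2]{Bru}, the primitive ideals of $A$ form a partially ordered set isomorphic to $2^{\cP}$. The minimal non-zero ones are $I_\p=e_R\tilde I_\p e_R$ for $\p\in\cP$, where
\[
\tilde I_\p:=C_0(\Omega_\p)\rtimes G,\qquad \Omega_\p:=\{\omega\in\Omega:v_\p(\omega)<\infty\}.
\]

\subsection{$K$-theory}
A \emph{regular basis} for a totally disconnected locally compact space $Z$ is a family $\mathcal{V}$ of non-empty compact open sets with three properties. The family $\mathcal{V}\cup\{\emptyset\}$ is closed under finite intersections, the functions $1_V$ generate $C_0(Z)$, and no member is a finite union of members different from it.

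\begin{theorem}[{Cuntz--Echterhoff--Li, \cite[Section~3]{CEL}}]\label{thm:CEL}
Let a countable amenable group $G$ act on a second countable totally disconnected locally compact space $Z$ with an invariant regular basis $\mathcal{V}$. Let $G_V$ be the stabilizer of $V$. Then the homomorphisms $C^*(G_V)\to C_0(Z)\rtimes G$, $u_g\mapsto 1_Vu_g$, induce an isomorphism
\[
\bigoplus_{[V]\in G\backslash\mathcal{V}}K_*(C^*(G_V))\cong K_*(C_0(Z)\rtimes G).
\]
\end{theorem}

We write $\tr$ for the canonical trace of a group C*-algebra and for the map that it induces on $K_0$. For a countable torsion-free amenable group, this map is integer-valued. This follows from the Baum--Connes conjecture \cite{HK} and the $L^2$-index theorem, see \cite[Section~6.3]{Val}.

\subsection{Permutation groups}
We need two bounds. The second relies on the classification of finite simple groups.
\begin{enumerate}
\item[(P1)] The abelianization of a subgroup of $S_n$ has order at most $3^{n/3}\leq 2^n$ (Kov\'acs--Praeger \cite{KP}).
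\item[(P2)] A primitive subgroup of $S_e$ that does not contain $A_e$ has order less than $50e^{\sqrt e}$ (Mar\'oti \cite[Corollary~1.1]{Mar}).
\end{enumerate}
Here and below, the letter $e$ without a subscript denotes a positive integer.

\section{The order of the unit class}\label{sec:K}

For a non-empty finite set $E\subseteq\cP$, let $\cK_E\subseteq K_0(A)$ be the sum of the images of $K_0(I_\p)$ for $\p\in E$. Let $o(E)$ be the order of $[1]$ in $K_0(A)/\cK_E$. We compare it with the positive integer
\[
g(E):=\gcd\{N(\a)-1:\a\text{ is a product of primes from }E\text{ and }[\a]=1\},
\]
where primes may be repeated in a product.

\begin{theorem}\label{thm:order}
The order $o(E)$ is finite, $o(E)$ divides $g(E)$, and $g(E)$ divides $w\cdot o(E)$.
\end{theorem}

The proof uses three lemmas. Let $C_E\subseteq C$ be generated by the classes of the primes in $E$.

\begin{lemma}\label{lem:hom}
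A positive integer $D$ divides $g(E)$ if and only if there is a homomorphism $\theta:C_E\to(\ZZ/D\ZZ)^*$ with $\theta([\p])\equiv N(\p)$ for all $\p\in E$.
\end{lemma}
\begin{proof}
If $\theta$ exists, then clearly $D\mid g(E)$. Suppose that $D\mid g(E)$, and let $h=|C|$. Then $N(\p)^h\equiv1\pmod D$ for $\p\in E$, so these norms are units modulo $D$. Every element of $C_E$ is the class of a product of primes from $E$. If two such products $\a$ and $\b$ have the same class, then $N(\a)N(\b)^{h-1}\equiv1\equiv N(\b)^h$. Hence $\theta([\a]):=N(\a)$ is well defined.
\end{proof}

Fix $\p\in\cP$, and let $W(x+\a):=\{\omega\in V(x+\a):v_\p(\omega)=v_\p(\a)\}$. Then
\begin{equation}\label{eq:decomp}
V(x+\a)=W(x+\a)\sqcup\bigsqcup_{y\in\a/\p\a}V(x+y+\p\a).
\end{equation}
The $G$-orbits of the cosets $x+\a$ are indexed by the classes $[\a]\in C$, and the stabilizer of $\a$ is $G_\a:=\a\rtimes M^*$. Define $\iota_\a:C^*(G_\a)\to\tilde A$ and $\kappa_\a:C^*(G_\a)\to\tilde I_\p$ by
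\[
\iota_\a(u_g)=e_\a u_g,\qquad\kappa_\a(u_g)=1_{W(\a)}u_g.
\]

\begin{lemma}\label{lem:bases}
If $\a$ runs through representatives for $C$, then the maps $\iota_\a$ and $\kappa_\a$ induce isomorphisms from $\bigoplus_\a K_0(C^*(G_\a))$ onto $K_0(\tilde A)$ and $K_0(\tilde I_\p)$, respectively.
\end{lemma}
\begin{proof}
We check the hypotheses of Theorem~\ref{thm:CEL} for the sets $W(x+\a)$ in $\Omega_\p$. They are compact and open by \eqref{eq:decomp}, they are permuted by $G$, and $\omega_{x+\a}\in W(x+\a)$. The intersection of $W(x+\a)$ with $V(y+\b)$, or with $W(y+\b)$, is either empty or equal to $W((x+\a)\cap(y+\b))$. So the closed span of their indicator functions is an ideal of $C_0(\Omega)$. Iterating \eqref{eq:decomp} shows that they cover $\Omega_\p$, so this ideal is $C_0(\Omega_\p)$.

Suppose that $W(x+\a)=\bigcup_iW(y_i+\b_i)$. The point $\omega_{x+\a}$ lies in some $W(y_i+\b_i)$, and $\omega_{y_i+\b_i}$ lies in $W(x+\a)$. By \eqref{eq:points}, $x+\a=y_i+\b_i$. Thus we have a regular basis. Moreover, $W(x+\a)$ determines $x+\a$, so the orbits and stabilizers are those of the cosets. The same argument applies to the sets $V(x+\a)$ in $\Omega$.
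\end{proof}

\begin{lemma}\label{lem:tau}
There is a homomorphism $\tau:K_0(A)\to\frac1w\ZZ[C]$ with $\tau([1])=1$ that maps $\cK_{\{\p\}}$ into $(1-N(\p)[\p])\frac1w\ZZ[C]$ for every $\p\in\cP$.
\end{lemma}
\begin{proof}
Let $G_2\subseteq G_1$ be amenable groups with $G_1=\bigsqcup_{i=1}^ky_iG_2$. There is a unital homomorphism $\res:C^*(G_1)\to M_k(C^*(G_2))$ for which the $(i,j)$ entry of $\res(u_g)$ is $u_{y_i^{-1}gy_j}$ if $y_i^{-1}gy_j\in G_2$, and zero otherwise. It satisfies
\begin{equation}\label{eq:res}
\tr(\res_*z)=k\tr(z)\qquad\text{for }z\in K_0(C^*(G_1)).
\end{equation}
The group $M^*$ has a free abelian subgroup of index $w$, so $G_\a$ has a torsion-free subgroup of index $w$. Therefore $\tr(K_0(C^*(G_\a)))\subseteq\frac1w\ZZ$. By Lemma~\ref{lem:bases}, we can define $\tau$ by
\begin{equation}\label{eq:tau}
\tau((\iota_\a)_*z)=\tr(z)[\a]
\end{equation}
for the chosen representatives $\a$. For $k\in K_{\m,\Gamma}$, conjugation by the multiplier $u_{(0,k)}$ carries $\iota_\a$ to $\iota_{k\a}$ composed with a trace-preserving isomorphism. Hence \eqref{eq:tau} holds for every $\a\in\cI_\m$. In particular, $\tau([1])=1$.

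Let $y_1,\dots,y_{N(\p)}$ represent $\a/\p\a$. As translations, they also represent $G_\a/G_{\p\a}$. By \eqref{eq:decomp}, $\iota_\a$ is the orthogonal sum of $\kappa_\a$ and the homomorphism $\beta$ given by $\beta(u_g)=\sum_ie_{y_i+\p\a}u_g$. The row $s=(u_{y_i}e_{\p\a})_i$ is a partial isometry with $ss^*=\beta(1)$. The $(i,j)$ entry of $s^*\beta(u_g)s$ is $e_{\p\a}u_{y_i^{-1}gy_j}e_{\p\a}$, which vanishes unless $y_i^{-1}gy_j\in G_{\p\a}$. Thus $s^*\beta(\cdot)s=(\textup{id}\otimes\iota_{\p\a})\circ\res$, and in $K_0(\tilde A)$ we have
\[
(\kappa_\a)_*z=(\iota_\a)_*z-(\iota_{\p\a})_*\res_*z.
\]
By \eqref{eq:res} and \eqref{eq:tau}, $\tau((\kappa_\a)_*z)=\tr(z)[\a](1-N(\p)[\p])$. The classes $(\kappa_\a)_*z$ generate $\cK_{\{\p\}}$, by Lemma~\ref{lem:bases} and because $I_\p$ is a full corner of $\tilde I_\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The class $[e_{x+\a}]$ depends only on $[\a]$. By \eqref{eq:decomp}, $[e_\a]\equiv N(\p)[e_{\p\a}]$ modulo $\cK_E$ for $\p\in E$. If $\a$ is a product of primes from $E$ with $[\a]=1$, it follows that $[1]\equiv N(\a)[e_\a]=N(\a)[1]$. Hence $o(E)\mid g(E)$.

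By Lemma~\ref{lem:tau}, the integer $w\cdot o(E)$ lies in the ideal of $\ZZ[C]$ generated by the elements $1-N(\p)[\p]$ for $\p\in E$. Take $\theta$ from Lemma~\ref{lem:hom} with $D=g(E)$. Consider the additive map $\ZZ[C]\to\ZZ/D\ZZ$ that sends $c\in C_E$ to $\theta(c)^{-1}$ and all other $c\in C$ to $0$. It vanishes on this ideal and sends $1$ to $1$. Therefore $g(E)\mid w\cdot o(E)$.
\end{proof}

\section{Recovering the $L$-functions}\label{sec:L}

In this section $(K,\m,\Gamma)$ and $(K',\m',\Gamma')$ are arbitrary, and objects belonging to the second triple carry a dash. An isomorphism $\alpha:A\to A'$ preserves minimal non-zero primitive ideals, so there is a bijection $\phi:\cP\to\cP'$ with $\alpha(I_\p)=I_{\phi(\p)}$. Since $\alpha$ is unital,
\begin{equation}\label{eq:oo}
o(E)=o'(\phi(E))\quad\text{for every non-empty finite }E\subseteq\cP.
\end{equation}

\begin{theorem}\label{thm:Liso}
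There is a unique isomorphism $\psi:C\to C'$ such that $N(\phi(\p))=N(\p)$ and $[\phi(\p)]=\psi([\p])$ for all $\p$ in a set of density one. It is an $L$-isomorphism.
\end{theorem}

We first specify the set of primes. Put $b=\max([H:\QQ],[H':\QQ])$ and
\[
\Delta=b!\,ww'N(\m_0)N(\m_0')\,d_Hd_{H'}.
\]
A rational prime $\ell$ is \emph{auxiliary} if $\ell\equiv1\pmod\Delta$. In the rest of this section, $D$ denotes a product of distinct auxiliary primes. It is coprime to $ww'$, so Theorem~\ref{thm:order} and \eqref{eq:oo} give
\begin{equation}\label{eq:gg}
D\mid g(E)\iff D\mid g'(\phi(E)).
\end{equation}
Let $\mathcal{F}$ be the finite set consisting of the cyclotomic polynomials $\Phi_d(t)$ for $d\leq b$ and the polynomials $ut^j+v-u$, where $1\leq j\leq b$ and $u\neq v$ are positive divisors of $ww'$. A rational prime $p\nmid\Delta$ is \emph{generic} if, for each $f\in\mathcal{F}$, more than $b$ auxiliary primes divide $f(p)$. Let $\cQ\subseteq\cP$ and $\cQ'\subseteq\cP'$ be the sets of primes whose norm is a generic prime.

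\begin{lemma}\label{lem:generic}
The generic primes have density one, and so does $\cQ$. For all $c\in C$ and $r\in(\ZZ/D\ZZ)^*$, there is $\p\in\cQ$ with $[\p]=c$ and $N(\p)\equiv r\pmod D$.
\end{lemma}
\begin{proof}
Let $f\in\mathcal{F}$. It is non-constant with $f(0)\neq0$. All but finitely many primes $\ell$ that split completely in the splitting field of $f(t)(t^\Delta-1)$ are auxiliary and admit a non-zero root of $f$ modulo $\ell$. The reciprocals of these primes have divergent sum. Given $\varepsilon>0$, we can therefore choose $b+1$ disjoint finite sets $\Lambda_i$ of them with $\prod_{\ell\in\Lambda_i}(1-\frac1{\ell-1})<\varepsilon$. By Dirichlet's theorem, the primes $p$ for which $f(p)$ has no factor in a given $\Lambda_i$ have density less than $\varepsilon$. So the generic primes have density one. The same follows for $\cQ$, because the primes of degree one have density one and at most $n$ of them lie over any $p$.

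The prime factors of $D$ are unramified in $H$. Hence $H\cap\QQ(\zeta_D)=\QQ$ and $\Gal(H(\zeta_D)/K)=C\times(\ZZ/D\ZZ)^*$. The last claim follows from Chebotarev's theorem.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\phi(\cQ)=\cQ'$, and $N(\phi(\p))=N(\p)$ for $\p\in\cQ$.
\end{lemma}
\begin{proof}
Let $\p\in\cQ$ have norm $p$, and let $j\leq b$ be the order of $[\p]$. Then $g(\{\p\})=p^j-1$. Likewise $g'(\{\phi(\p)\})=P-1$, where $P$ is a power of the residue characteristic of $\phi(\p)$. By Theorem~\ref{thm:order} and \eqref{eq:oo}, there are $v\mid w$ and $u\mid w'$ with $(p^j-1)/v=(P-1)/u$, that is,
\[
up^j+v-u=vP.
\]
The right side has at most one auxiliary prime factor. Since $p$ is generic, $u=v$. Thus $P=p^j$, and $\phi(\p)$ lies over $p$.

Suppose that $N(\phi(\p))=p^d$ with $d>1$. Choose an auxiliary prime $\ell\mid\Phi_d(p)$. As $\ell>b\geq d$, the order of $p$ modulo $\ell$ is $d$. By Lemma~\ref{lem:generic}, there is $\q\in\cQ$ with $[\q]=[\p]$ and $N(\q)\equiv1\pmod\ell$. By the first paragraph, $N(\phi(\q))$ is a power of $N(\q)$. So the norms of both $\phi(\p)$ and $\phi(\q)$ are $1$ modulo $\ell$, and $\ell\mid g'(\{\phi(\p),\phi(\q)\})$. By \eqref{eq:gg}, $\ell\mid g(\{\p,\q\})$. Lemma~\ref{lem:hom} now gives $p\equiv N(\q)\equiv1\pmod\ell$, a contradiction. Hence $N(\phi(\p))=p$ and $\phi(\cQ)\subseteq\cQ'$. Equality follows by symmetry.
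\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Liso}]
Let $h=|C|$. Auxiliary primes are $1$ modulo $h$, so there are injective homomorphisms $\theta:C\to(\ZZ/D\ZZ)^*$ with $D$ coprime to any given integer. For such a $\theta$, the set
\[
\cQ_\theta:=\{\p\in\cQ:N(\p)\equiv\theta([\p])\pmod D\}
\]
meets every class of $C$, by Lemma~\ref{lem:generic}. Let $C''\subseteq C'$ be generated by the classes of the primes in $\phi(\cQ_\theta)$. Apply Lemma~\ref{lem:hom}, \eqref{eq:gg}, and Lemma~\ref{lem:norm} to the finite subsets of $\cQ_\theta$. We obtain compatible homomorphisms, and hence one homomorphism $\theta':C''\to(\ZZ/D\ZZ)^*$ with
\[
\theta'([\phi(\p)])\equiv N(\p)\equiv\theta([\p])\qquad\text{for all }\p\in\cQ_\theta.
\]
Its image is $\theta(C)$, so $|C|\leq|C''|\leq|C'|$. By symmetry $|C|=|C'|$. Therefore $C''=C'$, the map $\theta'$ is injective, and $\psi_\theta:=(\theta')^{-1}\circ\theta$ is an isomorphism with $\psi_\theta([\p])=[\phi(\p)]$ on $\cQ_\theta$.

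If $\theta_1$ and $\theta_2$ have coprime moduli, then $\cQ_{\theta_1}\cap\cQ_{\theta_2}$ meets every class, so $\psi_{\theta_1}=\psi_{\theta_2}$. Any two choices of $\theta$ can be compared with a third in this way. Thus $\psi:=\psi_\theta$ does not depend on $\theta$.

We claim that every $\p\in\cQ$ lies in some $\cQ_\theta$. Let $p=N(\p)$. For each character $\chi$ of $C$, let $d_\chi$ be the order of $\chi([\p])$. Since $p$ is generic and $h\leq b$, we can choose pairwise distinct auxiliary primes $\ell_\chi\mid\Phi_{d_\chi}(p)$. Then $p$ has order $d_\chi$ modulo $\ell_\chi$, and $h\mid\ell_\chi-1$. So there is an embedding $\epsilon_\chi$ of the group of $h$-th roots of unity into $(\ZZ/\ell_\chi\ZZ)^*$ that sends $\chi([\p])$ to $p$. The homomorphism $\theta=(\epsilon_\chi\circ\chi)_\chi$, with $D=\prod_\chi\ell_\chi$, is injective, and $\p\in\cQ_\theta$.

We have shown that $\psi([\p])=[\phi(\p)]$ on all of $\cQ$. Uniqueness holds because a set of density one meets every class. Finally, by Lemma~\ref{lem:norm} and \eqref{eq:trace}, the representations $\pi_\chi$ and $\pi_{\chi\circ\psi^{-1}}$ have the same trace at $\textup{Frob}_p$ for every generic $p$. They are therefore isomorphic.
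\end{proof}

\section{A criterion for $L$-isomorphisms to come from fields}\label{sec:criterion}

In this section and the next, $H/K$ and $H'/K'$ are any finite abelian extensions of number fields, with groups $C$ and $C'$, and $\psi:C\to C'$ is an $L$-isomorphism. For a subfield $F\subseteq K$, put
\[
\delta(F):=[H:H\cap KF^{\ab}].
\]
This is the index, in the character group $\widehat C$, of the subgroup of characters that extend from the absolute Galois group of $K$ to that of $F$.

Let $X=\Hom(K,\overline\QQ)$ and $Y=\Hom(K',\overline\QQ)$. These are transitive $\cG$-sets, and we write $\cG_z$ for the stabilizer of $z\in X\sqcup Y$. Taking $\chi=1$ shows that their permutation representations are isomorphic. So both sets have $n$ elements, both contain $r_1$ real embeddings, and the two actions have the same kernel $\cN$.

For $x\in X$ and $y\in Y$, choose extensions $\tilde x$ to $H$ and $\tilde y$ to $H'$. Define $\rho_x:\cG_x\to C$ and $\rho_y:\cG_y\to C$ by
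\[
\rho_x(g)=\tilde x^{-1}g\tilde x,\qquad\rho_y(g)=\psi^{-1}(\tilde y^{-1}g\tilde y).
\]
Since $C$ is abelian, these maps do not depend on the extensions, and
\begin{equation}\label{eq:conj}
\rho_{gz}(ghg^{-1})=\rho_z(h)\qquad\text{for }z\in X\sqcup Y,\ g\in\cG,\ h\in\cG_z.
\end{equation}

We regard a non-empty $\cG$-invariant set $T\subseteq X\times Y$ as the edge set of a bipartite graph on $X\sqcup Y$. All vertices of this graph have the same degree. We call $T$ \emph{wide} if its connected components contain at least three points of $X$ each. By transitivity, it is enough that one component does. Put
\[
J_T:=\big\langle\rho_x(g)\rho_y(g)^{-1}:(x,y)\in T,\ g\in\cG_x\cap\cG_y\big\rangle\subseteq C,
\]
and let $B_T\subseteq\widehat C$ be the annihilator of $J_T$. Then $[\widehat C:B_T]=|J_T|$ and $J_{T_1\cup T_2}=J_{T_1}J_{T_2}$.

\begin{proposition}\label{prop:criterion}
Suppose that $|J_T|>(4n)^3$ for every wide $T$. Then $\psi$ is induced by an isomorphism $\sigma:K\to K'$. If moreover $\delta(F)>1$ for all subfields $F$ with $[K:F]=2$, then $\sigma$ is unique.
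\end{proposition}
\begin{proof}
By Mackey's formula and $\pi_\chi\cong\pi_{\chi\circ\psi^{-1}}$, we have
\begin{equation}\label{eq:mackey}
\#\{\text{orbits }O\subseteq X\times Y:\chi\in B_O\}=\dim\Hom_{\cG}(\pi_\chi,\pi_\chi)\geq1
\end{equation}
for every $\chi\in\widehat C$. There are at most $n$ orbits. Call an orbit $O$ \emph{small} if $|J_O|\leq4n$. By hypothesis, a union of at most three small orbits is not wide, so it has degree at most two. Hence the degrees of all the small orbits add up to at most two.

Let $\Sigma$ be the union of the groups $B_O$ over the orbits that are not small. Then $|\Sigma|<|C|/4$. Two proper subgroups of a finite group cover at most three quarters of it. By \eqref{eq:mackey}, some small orbit $O$ therefore has $B_O=\widehat C$, that is, $J_O=1$.

Suppose that $O$ has degree two. Then it is the only small orbit. Let $x_1$ and $x_2$ be the neighbours of a point $y\in Y$. As $O$ is not wide, they are the only points of $X$ in their component, so $\cG_{x_1}=\cG_{x_2}$. On the subgroup $\cG_{x_1}\cap\cG_y$, which has index two in $\cG_{x_1}$, we have $\rho_{x_1}=\rho_y=\rho_{x_2}$. Thus $\rho_{x_1}\rho_{x_2}^{-1}$ takes at most two values, and at least half of all characters $\chi$ satisfy $\chi\circ\rho_{x_1}=\chi\circ\rho_{x_2}$. For these $\chi$, Mackey's formula on $X\times X$ gives $\dim\Hom_{\cG}(\pi_\chi,\pi_\chi)\geq2$. By \eqref{eq:mackey} they all lie in $\Sigma$, which is impossible.

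So $O$ has degree one. For $(x,y)\in O$ we get $\cG_x=\cG_y$ and $\rho_x=\rho_y$. The first equality says that $x(K)=y(K')$, and comparing kernels in the second gives $\tilde x(H)=\tilde y(H')$. Then $\sigma=y^{-1}x$ induces $\psi$, with $\tilde\sigma=\tilde y^{-1}\tilde x$.

Conversely, every $\sigma$ that induces $\psi$ gives an orbit $O=\{(y\sigma,y):y\in Y\}$ with $J_O=1$. So there are at most two such $\sigma$. If there are two, they differ by an automorphism $\gamma\neq1$ of $K$ that has an extension to $H$ centralizing $C$. All $\sigma\gamma^j$ induce $\psi$, so $\gamma$ has order two. Then $H$ is abelian over the fixed field $F$ of $\gamma$, and $\delta(F)=1$.
\end{proof}

\section{Lower bounds for the groups $J_T$}\label{sec:estimates}

\subsection{Descent to a subfield}

\begin{proposition}\label{prop:descent}
Let $T$ be wide. There are proper subfields $F_0,F_1$ of $K$ with $[K:F_0]\geq3$ such that
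\[
|J_T|\geq\delta(F_0)/c(n)\qquad\text{and}\qquad|J_T|\geq2^{-10n}\delta(F_1),
\]
where $c(n)>0$ depends only on $n$.
\end{proposition}

This rests on a lemma about extending characters. Characters of profinite groups are continuous, and cohomology has trivial coefficients $\QQ/\ZZ$ unless others are shown.

\begin{lemma}\label{lem:extend}
Let $\cN\subseteq\cH$ be open subgroups of a profinite group $\cU$, with $\cN$ normal in $\cU$ and $\cU/\cN$ isomorphic to a subgroup of $S_n$. Let $B(\cN)$ be the group of characters of $\cH$ whose restriction to $\cN$ is $\cU$-invariant, and let $B_0$ be the subgroup of those that extend to $\cU$. Then $[B(\cN):B_0]$ is bounded by a constant $c(n)$. If $\cH$ is a maximal subgroup of $\cU$, then $[B(\cN):B_0]\leq2^{10n}$.
\end{lemma}
\begin{proof}
Let $S(\cN)$ be the kernel of the restriction map $H^2(\cU/\cN)\to H^2(\cH/\cN)$. The inflation-restriction sequence
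\[
H^1(\cU)\to H^1(\cN)^{\cU}\to H^2(\cU/\cN)
\]
is exact. For $\xi\in B(\cN)$, the transgression of $\xi|_{\cN}$ lies in $S(\cN)$, because $\xi|_{\cN}$ extends to $\cH$. If it vanishes, then $\xi$ differs from an element of $B_0$ by a character of $\cH/\cN$. Hence
\begin{equation}\label{eq:transgression}
[B(\cN):B_0]\leq|S(\cN)|\cdot|(\cH/\cN)^{\ab}|.
\end{equation}
This proves the first claim.

Now let $\cH$ be maximal of index $e$, and assume for the moment that $e\leq n$; see the last paragraph for this assumption. Let $\cN_1\supseteq\cN$ be the normal core of $\cH$ in $\cU$, and fix $g\in\cU\setminus\cH$. Send $\xi\in B(\cN)$ to the character $h\mapsto\xi(ghg^{-1})\xi(h)^{-1}$ of $\cN_1/\cN$. Since $\cH$ and $g$ generate $\cU$, the kernel of this homomorphism is $B(\cN_1)$. So $[B(\cN):B(\cN_1)]\leq2^n$ by (P1). The group $\Pi=\cU/\cN_1$ is primitive of degree $e$, with point stabilizer $\cH/\cN_1$. By (P1) and \eqref{eq:transgression} applied to $\cN_1$, it remains to show that $|S(\cN_1)|\leq2^{8e}$.

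If $\Pi$ is $A_e$ or $S_e$, then its Schur multiplier has order at most $6$, and we are done. Otherwise, fix a prime $p$, and choose Sylow $p$-subgroups $P_0\subseteq P$ of $\cH/\cN_1$ and $\Pi$. The $p$-part of $S(\cN_1)$ embeds in the kernel of $H^2(P)\to H^2(P_0)$. There is a chain $P_0\lhd P_1\lhd\dots\lhd P_a=P$ with steps of index $p$, where $p^a\mid e$. We have $H^2(\ZZ/p\ZZ)=0$. So, by the Hochschild--Serre spectral sequence, the kernel of $H^2(P_{i+1})\to H^2(P_i)$ embeds in $H^1(\ZZ/p\ZZ,H^1(P_i))$, which has order at most $|P|$. Taking the product over $i$ and $p$ gives $|S(\cN_1)|\leq|\Pi|^{\log_2e}$. By (P2),
\[
\log_2|S(\cN_1)|\leq(\log_250)\log_2e+\sqrt e\,(\log_2e)^2\leq3e+5e.
\]
Here we used $\log_2e\leq0.531e$ and $(\log_2e)^2\leq5\sqrt e$.

The assumption $[\cU:\cH]\leq n$ is part of the hypothesis of the second claim. It holds in our only application, where $\cH$ is a point stabilizer for the action on $n$ points.
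\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Fix $x\in X$ and identify $K$ with $x(K)$. Let $\cU_0\supseteq\cG_x$ be the stabilizer of the component of $x$, and let $F_0$ be its fixed field. The group $\cU_0$ is transitive on the points of $X$ in this component, so $3\leq[K:F_0]\leq n$. Let $F_1$ be a maximal proper subfield of $K$ containing $F_0$, and let $\cU_1\subseteq\cU_0$ be its absolute Galois group.

For $\chi\in B_T$, the character $\chi\circ\rho_z|_{\cN}$ is the same at the two ends of an edge of $T$, so it is constant on the component. By \eqref{eq:conj}, $\chi\circ\rho_x|_{\cN}$ is $\cU_0$-invariant. Apply Lemma~\ref{lem:extend} with $\cH=\cG_x$ and $\cU=\cU_i$, noting that $[\cU_i:\cG_x]\leq n$. The characters in $B_T$ that extend to $\cU_i$ form a subgroup of index at most $c(n)$ for $i=0$, and at most $2^{10n}$ for $i=1$. Since $[\widehat C:B_T]=|J_T|$, both inequalities follow.
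\end{proof}

\subsection{Characters that do not descend}

\begin{proposition}\label{prop:delta}
Let $F$ be a proper subfield of $K$, and put $e=[K:F]$.
\begin{enumerate}
\item Under \textup{(A1)}, if $n\leq400$, then $\delta(F)\geq2^{4500-n}$.
\item Under \textup{(A1)}, $\delta(F)\geq2^{1199r_2-n}$.
\item Under \textup{(A1)}, if $e=2$, then $\delta(F)\geq2$.
\item Under \textup{(A2)}, $\delta(F)\geq2^{17n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $K(\f)\subseteq H$. Let $Z\subseteq(R/\f)^*$ be a subgroup consisting of residues of unit ideles $z$ with $N_{K/F}(z)=1$. By (C1) and (C2),
\begin{equation}\label{eq:Z}
\delta(F)\geq[Z:Z\cap[R^*]_\f].
\end{equation}
Every subgroup of $[R^*]_\f$ can be generated by $r_1+r_2$ elements. So, for a prime $\ell$,
\begin{equation}\label{eq:Zrank}
Z\cong(\ZZ/\ell\ZZ)^s\quad\text{implies}\quad\delta(F)\geq\ell^{\,s-r_1-r_2}\geq\ell^{\,s-n}.
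\end{equation}
Below, $R_p$ denotes $R\otimes\ZZ_p$ for a rational prime $p$.

(1) Let $\ell$ be a prime factor of $e$. Since $\ell\mid p_i-1$, there is $\zeta_i\in\ZZ_{p_i}^*\subseteq R_{p_i}^*$ of order $\ell$. Its norm to $F$ is $\zeta_i^e=1$. Apply \eqref{eq:Zrank} to the group generated by the residues of the $\zeta_i$ modulo $p_1\cdots p_{4500}$.

(2) Let $q=2^{2398}$ and $\f=4qR$. The map $\frac14\log:1+4R_2\to R_2$ is an isomorphism that turns $N_{K/F}$ into $\Tr_{K/F}$. It identifies the subgroup $(1+4R)/(1+4qR)$ of $(R/\f)^*$ with $R/qR$. The kernel of $\Tr_{K/F}$ on $R_2$ is a $\ZZ_2$-direct summand of rank $n-n/e$. Let $Z$ be its image in $R/qR$, so that $|Z|=q^{n-n/e}$.

Let $s_K$ and $s_F$ be the unit ranks of $K$ and $F$. The group $U=R^*\cap(1+4R)$ is free of rank $s_K$ and is mapped into itself by $N_{K/F}$. The kernel $U^1$ of this map has rank $s_K-s_F$, and $U/U^1$ is free of rank $s_F$. Write $\lambda:U\to R/qR$ for the map induced by $\frac14\log$. Then $Z\cap[R^*]_\f=Z\cap\lambda(U)$, and this group contains $\lambda(U^1)$. If $\lambda(u)\in Z$, then $\lambda(N_{K/F}u)=\Tr_{K/F}\lambda(u)=0$, and hence
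\[
e\lambda(u)=\lambda(u^e/N_{K/F}u)\in\lambda(U^1).
\]
So $(Z\cap\lambda(U))/\lambda(U^1)$ is killed by $e$ and can be generated by $s_F$ elements. Its order is at most $e^{n/e}\leq2^n$. Therefore $|Z\cap\lambda(U)|\leq2^nq^{s_K-s_F}$.

Let $r_2(F)$ be the number of complex places of $F$. Then $n-s_K=r_2+1$, $n/e-s_F=r_2(F)+1$, and $r_2\geq e\,r_2(F)$. Now \eqref{eq:Z} gives
\[
\delta(F)\geq2^{-n}q^{r_2-r_2(F)}\geq2^{-n}q^{r_2/2}.
\]

(3) Take $\f=8p_1\infty$. The real places of $K$ come in pairs over places of $F$. Putting $-1$ at both places of a pair gives $r_1/2$ ideles of norm one. The construction of $Z$ in (2), with $q=2$, gives a group $(\ZZ/2\ZZ)^{n/2}$ of residues modulo $8$. The element $-1\in R_{p_1}^*$ also has norm one. Together these generate an elementary abelian $2$-group of rank $r_1/2+n/2+1=r_1+r_2+1$, and \eqref{eq:Zrank} applies.

(4) For each $i$, choose a prime $\q_i\neq\p_i$ of $K$ over $\p_i\cap F$. The idele with entry $-1$ at $\p_i$ and $\q_i$, and $1$ elsewhere, has norm one. The residues of these ideles modulo $\p_1\cdots\p_{18n}$ generate $(\ZZ/2\ZZ)^{18n}$, and we use \eqref{eq:Zrank} again.
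\end{proof}

\begin{proposition}\label{prop:CM}
Suppose that $K$ is a CM field and that $H$ contains its Hilbert class field. If $[K:F]\geq3$, then $\delta(F)\geq c'(n)d_K^{1/13}$, where $c'(n)>0$ depends only on $n$.
\end{proposition}
\begin{proof}
Implied constants depend only on $n$ and $\varepsilon>0$, and $h_L$ is the class number of a field $L$. Let $\eta$ be a finite order idele class character of $F$ such that $\eta\circ N_{K/F}$ is unramified. Then $\eta$ is trivial on norms of local units. At a finite place of $F$, these norms have index at most $n$ in the local units, and index one if the place does not divide $d_K$. If $d_K$ has $t$ prime factors, there are thus at most $2^nn^{nt}h_F\ll h_Fd_K^\varepsilon$ such characters $\eta$. Comparing with the $h_K$ characters of the class group gives
\[
\delta(F)\gg d_K^{-\varepsilon}h_K/h_F.
\]

For fields $L$ of degree at most $n$, the Brauer--Siegel theorem \cite{Bra} states that $d_L^{1/2-\varepsilon}\ll h_L\textup{Reg}_L\ll d_L^{1/2+\varepsilon}$. Let $L^+$ be the maximal totally real subfield of $L$. If $L$ is CM, then $\textup{Reg}_L/\textup{Reg}_{L^+}$ is bounded above and below in terms of $n$, see \cite[Proposition~4.16]{Was}. The field $F$ is totally real or CM. Since $d_{K^+}^2\leq d_K$ and $d_F^3\leq d_K$, we obtain
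\[
h_K/h_{K^+}\gg d_K^{1/4-\varepsilon},\qquad h_F/h_{F^+}\ll d_K^{1/6+\varepsilon}.
\]
Finally $h_{F^+}\leq nh_{K^+}$, because the Hilbert class field of $F^+$ lies in that of $K^+$. Hence $\delta(F)\gg d_K^{1/12-3\varepsilon}$.
\end{proof}

\subsection{Real places}
Proposition~\ref{prop:delta}(2) is of no use when $r_2$ is small compared with $n$. In that case we bound $J_T$ directly.

\begin{proposition}\label{prop:real}
If $K(8\infty)\subseteq H$ and $T$ is wide, then $|J_T|\geq2^{n/6-9r_2}$.
\end{proposition}
\begin{proof}
For each real embedding $z\in X\sqcup Y$, let $c_z\in C$ be the image of complex conjugation under $\rho_z$. Let $C_\infty$ be generated by the $c_x$ for real $x\in X$. We first show that
\begin{equation}\label{eq:signs}
|C_\infty|\geq2^{r_1/2}.
\end{equation}
The element $c_x$ is the Artin symbol of the idele with entry $-1$ at $x$ and $1$ elsewhere. By (C1), $|C_\infty|$ is at least the index in $\mathbb{F}_2^{r_1}$ of the space of sign vectors of units congruent to $1$ modulo $8$. Such units are squares at all places over $2$. So the quadratic Hilbert symbol of two of them is trivial at every finite place. By Hilbert reciprocity, their sign vectors are orthogonal for the standard bilinear form. The space of these vectors therefore has dimension at most $r_1/2$, which proves \eqref{eq:signs}.

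Let $T_\infty$ be the subgraph of $T$ induced on the real embeddings, and let $k$ be the number of its components that meet $X$. Along an edge $(x,y)$ of $T_\infty$ we have $c_xc_y^{-1}\in J_T$. The image of $C_\infty$ in $C/J_T$ thus has order at most $2^k$, and $|J_T|\geq2^{r_1/2-k}$.

It remains to bound $k$. Call $x\in X$ \emph{good} if it is real and its component in $T_\infty$ has at least three points of $X$. Since $T$ is wide, it has a connected subgraph $\Theta$ with three vertices in $X$ and at most two in $Y$. Fix a vertex $x_0\in X$ of $\Theta$, and choose $g\in\cG/\cN$ uniformly at random. Each vertex of $g\Theta$ is non-real with probability $2r_2/n$. If all of them are real, then $gx_0$ is good. As $gx_0$ is uniformly distributed in $X$, at most $10r_2$ points of $X$ are not good. These include the $2r_2$ non-real points. Hence $k\leq n/3+8r_2$, and the claim follows from $r_1/2=n/2-r_2$.
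\end{proof}

\section{Rigidity}\label{sec:rigidity}

Choose $d(n)$ so that $c'(n)d(n)^{1/13}>c(n)(4n)^3$, with the constants from Propositions~\ref{prop:descent} and~\ref{prop:CM}.

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Let $T$ be wide. We verify that $|J_T|>(4n)^3$, as required by Proposition~\ref{prop:criterion}.

Assume (A1). If $n\leq400$, then Propositions~\ref{prop:descent} and~\ref{prop:delta}(1) give
\[
|J_T|\geq2^{4500-11n}\geq2^{100}>(4n)^3.
\]
Now let $n>400$, so that $2^{n/12}>(4n)^3$. If $r_2\leq n/108$, then $|J_T|\geq2^{n/12}$ by Proposition~\ref{prop:real}. If $r_2>n/108$, then Propositions~\ref{prop:descent} and~\ref{prop:delta}(2) give
\[
\log_2|J_T|\geq1199r_2-11n>\tfrac{11}{108}n>\tfrac1{12}n.
\]

Under (A2), Propositions~\ref{prop:descent} and~\ref{prop:delta}(4) give $|J_T|\geq2^{7n}>(4n)^3$. Under (A3), Propositions~\ref{prop:descent} and~\ref{prop:CM} give $|J_T|\geq c'(n)d_K^{1/13}/c(n)>(4n)^3$.

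In each case, $\psi$ is induced by a field isomorphism. The condition for uniqueness holds under (A1) and (A2), by parts (3) and (4) of Proposition~\ref{prop:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $\phi$ and $\psi$ be as in Theorem~\ref{thm:Liso}. Any isomorphism $\sigma:K\to K'$ preserves norms of primes. If it extends to $\tilde\sigma:H\to H'$, then $\textup{Frob}_{\sigma(\p)}=\tilde\sigma\,\textup{Frob}_\p\,\tilde\sigma^{-1}$ for unramified $\p$. A set of primes of density one meets every class of $C$, so $\sigma$ satisfies (1) and (2) exactly when it induces $\psi$. The result now follows from Theorem~\ref{thm:arith}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
The class field of $R^\times$ is the Hilbert class field. By Hermite's theorem, only finitely many fields have $d_K\leq d(n)$. All other CM fields of degree $n$ satisfy (A3).
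\end{proof}

\section{The level and functoriality}\label{sec:level}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $K\cong K'$ and $m=m'$, then the two semigroups are isomorphic, and so are their C*-algebras. Conversely, suppose that the C*-algebras are isomorphic. The class field $K(m\infty)$ satisfies (A1). By Theorem~\ref{thm:rigidity}, we may assume that $K'=K$.

Put $g_m=\gcd\{N_{K/\QQ}(a)-1:a\in(1+mR)_+\}$, and define $g_{m'}$ in the same way. Then $m\mid g_m$. If $p\nmid m$, then a positive power of $p$ lies in $(1+mR)_+$, so $p\nmid g_m$. Thus $m$ and $g_m$ have the same prime factors, and likewise for $m'$.

For a sufficiently large finite set $E$, we have $g(E)=g_m$ and $g'(\phi(E))=g_{m'}$. The only root of unity congruent to $1$ modulo an integer greater than $2$ is $1$, so $w=1$. By Theorem~\ref{thm:order} and \eqref{eq:oo}, $g_m=o(E)$ divides $g_{m'}$. In particular $p_1\mid m'$. Hence $w'=1$ as well, and $g_m=g_{m'}$.

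For a prime $p$ and $j\geq1$, let $\nu_p(j)$ be the minimum of $v_p(N_{K/\QQ}(a)-1)$ over $a\in1+p^jR_p$. This function of $j$ is finite and non-decreasing. Unless $p^j=2$, the logarithm shows that $1+p^{j+1}R_p=(1+p^jR_p)^p$, so that $\nu_p(j+1)=\nu_p(j)+1$. For $p\mid m$, the monoid $(1+mR)_+$ is dense in $1+mR_p$, and hence $v_p(g_m)=\nu_p(v_p(m))$. The same holds for $m'$. Since $v_2(m)\geq3$, the equality $g_m=g_{m'}$ forces $v_p(m)=v_p(m')$ for every $p$.
\end{proof}

The reconstruction of the field is compatible with composition.

\begin{corollary}
Let $m_*\mid m$, and write $A_K=C_\lambda^*(R\rtimes(1+mR)_+)$. The assignment $\alpha\mapsto\sigma$ of Theorem~\ref{thm:rigidity} respects composition. If $\alpha:A_K\to A_{K'}$ is defined by a field isomorphism, then $\sigma$ is that field isomorphism. In particular, the canonical map $\Aut(K)\to\Aut(A_K)$ has a left inverse that is a group homomorphism.
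\end{corollary}
\begin{proof}
The bijection $\phi$ attached to a composite is the composite of the two bijections. These preserve norms on sets of density one, so they preserve the property of having density one. By the uniqueness statements in Theorems~\ref{thm:Liso} and~\ref{thm:arith}, both $\psi$ and $\sigma$ respect composition. If $\alpha$ is defined by $\sigma_0:K\to K'$, then $\alpha(I_\p)=I_{\sigma_0(\p)}$ for all $\p\in\cP$, and $\sigma_0$ extends to an isomorphism $K(m\infty)\to K'(m\infty)$. Uniqueness in Theorem~\ref{thm:rigidity} gives $\sigma=\sigma_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} J. V. Armitage and A. Fr\"ohlich, \emph{Classnumbers and unit signatures}, Mathematika \textbf{14} (1967), 94--98.

\bibitem{Bra} R. Brauer, \emph{On the zeta-functions of algebraic number fields}, Amer. J. Math. \textbf{69} (1947), 243--250.

\bibitem{Bru} C. Bruce, \emph{C*-algebras from actions of congruence monoids on rings of algebraic integers}, Trans. Amer. Math. Soc. \textbf{373} (2020), 699--726.

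\bibitem{BL1} C. Bruce and X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras from actions of congruence monoids}, Amer. J. Math. \textbf{145} (2023); arXiv:1906.00445.

\bibitem{BL2} C. Bruce and X. Li, \emph{Algebraic actions II. Groupoid rigidity}, arXiv:2301.04459.

\bibitem{BT} C. Bruce and T. Takeishi, \emph{Constructing number field isomorphisms from *-isomorphisms of certain crossed product C*-algebras}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2203.08690.

\bibitem{CdSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli, and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019); arXiv:1706.04515.

\bibitem{CDL} J. Cuntz, C. Deninger, and M. Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. \textbf{355} (2013), 1383--1423.

\bibitem{CEL} J. Cuntz, S. Echterhoff, and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013), 747--784.

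\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001), 23--74.

\bibitem{KP} L. G. Kov\'acs and C. E. Praeger, \emph{Finite permutation groups with large abelian quotients}, Pacific J. Math. \textbf{136} (1989), 283--292.

\bibitem{KT} Y. Kubota and T. Takeishi, \emph{Reconstructing the Bost--Connes semigroup actions from K-theory}, Adv. Math. \textbf{366} (2020), 107070.

\bibitem{Li14} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields}, Adv. Math. \textbf{264} (2014), 371--395.

\bibitem{Li16} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields, Part II}, Adv. Math. \textbf{291} (2016), 1--11.

\bibitem{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

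\bibitem{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem{Per} R. Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

\bibitem{Smit} H. Smit, \emph{$L$-series and isomorphisms of number fields}, arXiv:1901.06198.

\bibitem{Val} A. Valette, \emph{Introduction to the Baum--Connes conjecture}, Birkh\"auser, Basel, 2002.

\bibitem{Was} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, New York, 1997.

\end{thebibliography}

\end{document}
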